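\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PE}{\mathbf E}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{Tunneling of magnetization for Heisenberg ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nearest neighbor Heisenberg ferromagnet with an easy axis in a
transverse field. The theory of macroscopic quantum tunneling replaces this
system by a single giant spin. It predicts that the gap between the lowest two
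eigenvalues is exponentially small in the number of spins, with an explicit
rate. We prove this prediction for the many-spin Hamiltonian. The upper and
lower bounds on the rate agree in the limit of weak anisotropy, uniformly in
the volume. The result holds in every dimension, for every fixed spin including
spin $1/2$, and for every non-zero field below the classical critical field. We
also prove that the ground state is ordered and that its magnetization tends to
the classical value. The proof combines a local Agmon estimate with a Peierls
argument in space-time which does not use reflection positivity.
\end{abstract}

\section{Introduction}

The Heisenberg ferromagnet with an easy axis is the standard microscopic model
of a magnetic particle. In a field perpendicular to the axis its classical
energy has two minimizers, and the total moment of the quantum system tunnels
between them. This is called macroscopic quantum tunneling of magnetization and
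has a large literature, {\it e.g.}, \cite{vHS,ES,CG,GK,OP}. The basic quantity
is the gap between the lowest two eigenvalues. Its computation goes back to van
Hemmen and S\"ut\H{o}, Enz and Schilling, and Chudnovsky and Gunther, and rests
on the giant spin approximation. All spins are assumed to stay parallel, so
that one degree of freedom is left. The outcome is a gap which is exponentially
small in the number of spins, with an explicit rate.

Whether the many-spin Hamiltonian has this rate is a separate question. The
discarded states include spin waves, whose exchange energy tends to zero as the
sample grows, and the gap is much smaller than the errors of perturbation
theory. Also, in a sample which is longer than the width of a domain wall, the
moment need not reverse by a uniform rotation. De Raedt et al.\ \cite{DR} found
numerically, for a model of a magnetic molecule, that discarding excited states
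can change the gap by orders of magnitude, and they asked when such a reduction
is legitimate. We answer this question, at the level of the exponential rate,
for the nearest neighbor ferromagnet with uniaxial anisotropy. The giant spin
rate is correct up to an error which tends to zero when the anisotropy is weak
and the sample is large. No relation between these two parameters is needed. In
particular the thermodynamic limit may be taken first.

The paper is arranged as follows. Section~2 contains the two main results and a
comparison with earlier work. The first (Theorem~\ref{order}) identifies the
magnetization of the ground state. The second (Theorem~\ref{tunneling}) says
that the decay rate of the gap is the Agmon distance between the two wells of
the giant spin.

In Section~3 we prepare the tools. Decay rates for Schr\"odinger operators are
obtained by conjugating with an exponential weight \cite{Ag,HS,Si}. Our
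Hamiltonian does not contain the double well potential as a summand. As in
Aida's Agmon estimate for $P(\phi)_2$-Hamiltonians \cite{Ai}, we use instead a
lower bound which survives the subtraction of a potential dominated by the
classical one. Such a bound has an error proportional to the volume on which it
is used. In a large sample this error exceeds the energy of a domain wall. We
therefore prove a local version (Lemma~\ref{agmon}) and apply it only near a
contour in space-time. We work in the random stirring representation
\cite{To,AN}, and define contours by coarse graining, as is done for $\phi^4_2$
\cite{GJS} and for Kac potentials \cite{Pr}. The region away from the contour
is compared with the full system without any volume error
(Lemma~\ref{outside}). This is possible because the Hamiltonian has
non-positive off-diagonal entries in two further bases.

In Section~4 we prove the contour estimate and the first main theorem. In
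Section~5 we prove the second main theorem. The upper bound on the gap follows
from the contour estimate. For the lower bound we use a logarithmic Sobolev
inequality and follow a logarithmic mean of the wave function along the
instanton. Section~6 contains examples. Two lemmas of Section~3 are proved in
Section~7.

\section{Statement of main results}

Let $d\ge1$, $S\in\{\frac12,1,\frac32,\dots\}$ and $\Lambda=(\ZZ/L\ZZ)^d$ with
$L\ge3$. Let $\mathbf S_i=(S^1_i,S^2_i,S^3_i)$ be the spin $S$ operators at
$i\in\Lambda$. We write $\langle ij\rangle$ for unordered pairs of nearest
neighbors.

\begin{defin}
Let $J_0,h>0$ and $J_1,J_2\ge0$, and assume $h_c:=2dSJ_1+(2S-1)J_2>0$. Define
\begin{equation}\label{model}
\mathsf H=-J_0\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j
-J_1\sum_{\langle ij\rangle}S^3_iS^3_j-J_2\sum_i(S^3_i)^2-h\sum_iS^1_i .
\end{equation}
Let $E_1<E_2$ be its lowest two eigenvalues and $\psi$ its normalized ground
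state, which is unique by the Perron--Frobenius theorem. We put
\[
N=2SL^d,\qquad b=\frac h{h_c},\qquad \la=\frac{2SJ_0}{h_c},\qquad
\Delta=\frac{2(E_2-E_1)}{h_c}.
\]
\end{defin}

Thus $\la$ is the ratio of exchange to anisotropy, and $\Delta$ is the gap in
units of the anisotropy. The product state in which all spins point in the
direction $(n_1,n_2,n_3)$ has energy
$-\frac12h_cN(\frac12n_3^2+bn_1)$ up to a constant. We assume $0<b<1$
throughout. Then this function has two minimizers $(b,0,\pm m_0)$, where
\[
m_0=\sqrt{1-b^2}.
\]
The first main result says that the ground state is concentrated at these two
values of the magnetization.

\begin{thm}\label{order}
Fix $d$, $S$ and $b\in(0,1)$. Let $\bar\sigma=\frac2N\sum_iS^3_i$. Then
\[
\lim_{\min(\la,L)\to\infty}
\bigl\langle\psi,(|\bar\sigma|-m_0)^2\psi\bigr\rangle=0 .
\]
\end{thm}

The giant spin approximation is the compression of $\mathsf H$ to the states of
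total spin $N/2$. The ansatz $e^{Nf(\bar\sigma)}$ for its ground state leads to
the equation
\begin{equation}\label{HJ}
2b\sqrt{1-m^2}\,\cosh 2f'(m)=1+b^2-m^2\qquad(|m|\le m_0).
\end{equation}
This gives the following definition.

\begin{defin}
For $|m|\le1$ let
\[
f(m)=\frac12\int_0^m\max\Bigl\{\log\frac{\sqrt{1-u^2}}b,\,0\Bigr\}\,du .
\]
The Agmon distance between the two wells is
\[
\gamma(b)=f(m_0)-f(-m_0)=\log\frac{1+\sqrt{1-b^2}}{b}-\sqrt{1-b^2}.
\]
\end{defin}

The function $f$ is odd and satisfies (\ref{HJ}). Its derivative is Lipschitz
continuous and vanishes for $|m|\ge m_0$. Here is the second main result.

\begin{thm}\label{tunneling}
Fix $d$, $S$ and $b\in(0,1)$. For every $\eta>0$ there is $\la_0$ such that
\[
e^{-(\gamma(b)+\eta)N}\le\Delta\le e^{-(\gamma(b)-\eta)N}
\qquad\mbox{for all }\la\ge\la_0\mbox{ and }L\ge\la_0 .
\]
\end{thm}

Both theorems are uniform in the ratio $J_1:J_2$. We do not determine the
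prefactor of the gap, and we do not treat anisotropy in the transverse plane.

We close this section with a comparison with earlier work. The number
$\gamma(b)$ is not new. For a single large spin, or equivalently for the
quantum Curie--Weiss model, it was computed in \cite{vHS,ES,GK}; see also
\cite{OP,BS}, and \cite{MW} for rigorous results on the low-lying spectrum of
mean-field models. Elementary perturbation theory separates the giant spin from
the spin waves only when $\la\gg L^{d+2}$. For short range models in large
volume, ordering and exponentially small gaps are known for small quantum
perturbations of classical Hamiltonians; see \cite{BKU,DFF} and the recent
paper \cite{YL}. This is the regime opposite to ours, since here the
non-diagonal exchange is the largest term. Kennedy \cite{Ke} proved low
temperature order in $d\ge2$ for arbitrarily weak exchange anisotropy without
transverse field, where there is no tunneling. Spontaneous magnetization of the
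isotropic model in $d\ge3$ is proved in \cite{OA}. Reflection positivity fails
for the quantum ferromagnet \cite{Sp}, so chessboard estimates are not
available. We know of no earlier derivation of the rate $\gamma(b)$ from a
short range Hamiltonian that is uniform in the volume.

\section{Preliminaries}

We write $\gamma=\gamma(b)$. The letter $C$ denotes constants which depend only
on $d,S,b$. The symbol $o(1)$ denotes a quantity which tends to $0$ as
$\min(\la,L)\to\infty$. It is uniform in everything except $d,S,b$ and the
auxiliary numbers $\eta,\zeta,\delta,K,M,T$, which are always fixed first.

We realize a spin $S$ as the symmetric part of $2S$ spins $1/2$. Let
$X=\Lambda\times\{1,\dots,2S\}$, so that $|X|=N$. Elements of $X$ are called
spins. Two spins form a bond if their sites are nearest neighbors. On
$\ell^2(\{\pm1\}^X)$, let $\sigma_x$ be multiplication by the value at $x$, let
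$\sigma^1_x$ flip this value, and let $T_{xy}$ exchange the values at $x$ and
$y$. Put $J_{xy}=J_1/(2h_c)$ on bonds, $J_{xy}=J_2/h_c$ for different spins of
one site, and $J_{xy}=0$ otherwise. Then $\sum_yJ_{xy}=1$. For $D\subset X$ let
\[
H_0^D=\frac1{2S}\sum_{\text{bonds }\{x,y\}\subset D}(1-T_{xy}),\qquad H_0=H_0^X,
\]
and define
\begin{equation}\label{H}
H=\la H_0+\sum_x\Bigl(1-\frac{m_0^2}2-b\sigma^1_x-\frac12\sigma_x(J\sigma)_x\Bigr).
\end{equation}
On the functions which are symmetric within each site, $H$ equals
$2\mathsf H/h_c$ up to a constant. The matrix $H$ is irreducible with
non-positive off-diagonal entries. Hence its ground state is positive and
symmetric, and equals $\psi$. Let $E_H$ be its eigenvalue.

For $|\mu|<1$ let $\omega_\mu(\sigma)=\sqrt{(1+\mu\sigma)/2}$, $\sigma=\pm1$.
We write $\omega_\pm=\omega_{\pm m_0}$, $\Omega_\pm=\omega_\pm^{\otimes X}$ and
$c_0=(1-m_0)/2$. The projection onto $\omega_\pm$ at $x$ is
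$P_x^\pm=\frac12(1+b\sigma_x^1\pm m_0\sigma_x)$. For any signs $s_x$,
\begin{equation}\label{split}
H=\la H_0+2\sum_x(1-P_x^{s_x})-\sum_xv_x^{s_x},\qquad
v_x^\pm=\frac12\sigma_x(J\sigma)_x\mp m_0\sigma_x+\frac{m_0^2}2 .
\end{equation}
In particular $E_H\le\langle\Omega_+,H\Omega_+\rangle=0$.

We use two length scales,
\[
\ell=\min(L,\lfloor\la^{2/5}\rfloor),\qquad
r=\min(L,\lfloor\la^{1/2}\rfloor),\qquad\mbox{and put } n=r^d .
\]
Let $k(x,y)$ be the transition probability on $X$ which moves the site by
$Y_1-Y_2+Y_3-Y_4$, with $Y_j$ independent and uniform on $\{1,\dots,\ell\}^d$,
and chooses the label uniformly. It is symmetric and has range $2\ell$. The
kernel and its first and second differences are bounded by $C\ell^{-d}$,
$C\ell^{-d-1}$ and $C\ell^{-d-2}$. For functions of the site, $\nabla_i$ is the
forward difference in direction $i$. Define
\[
m_x=(k\sigma)_x,\qquad U_x=(|m_x|-m_0)^2+\la|\nabla m_x|^2,\qquad
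\rho^\pm_x=v^\pm_x-\frac12(m_x\mp m_0)^2 .
\]

Divide $\ZZ/L\ZZ$ into $\lfloor L/r\rfloor$ intervals of lengths between $r$
and $2r$. A {\it box} $Q$ is the set of spins over a product of such intervals,
so $n\le|Q|\le Cn$. Let $Q^*$ be the union of $Q$ and the boxes which touch it.
If there is more than one box, then $r=\lfloor\la^{1/2}\rfloor$ and
$\ell/r=o(1)$. If $\bar m$ is the mean of $m$ on $Q^*$, then
$\bigl||\bar m|-m_0\bigr|\le\bigl||m_x|-m_0\bigr|+|m_x-\bar m|$. So the
discrete Poincar\'e inequality gives
\begin{equation}\label{poincare}
e_Q:=\min_{s=\pm}\sum_{x\in Q^*}(m_x-sm_0)^2\le C\sum_{x\in Q^*}U_x .
\end{equation}

The next lemma is our local Agmon estimate. We write
$\Re A=\frac12(A+A^*)$. The proof is in Section~7.

\begin{lem}\label{agmon}
For every $\eta\in(0,1)$ there is $\kappa>0$ with the following property. Let
$I$ be a union of boxes, and let $D\subset X$ contain all spins within distance
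$10\ell$ of $I$. Let $s_x=\pm$ be constant on boxes and $|\alpha^\pm_x|\le2$.
Let $\chi$ be a function of the site such that $|\chi|\le1-\eta$,
$\sqrt\la\,|\nabla\chi|\le\kappa$, and $\chi_x=0$ unless $x$ and its neighbors
lie in $I$. Put $F=\sum_x\chi_xf(m_x)$. Then
\begin{multline*}
\Re\;e^{-F}\Bigl(\la H_0^D+2\sum_{x\in D}(1-P_x^{s_x})\Bigr)e^{F}\\
\ge\sum_{x\in I}\Bigl(\frac12(m_x-s_xm_0)^2+\kappa U_x
+\alpha_x^+\rho_x^++\alpha_x^-\rho_x^-\Bigr)-o(1)|I| .
\end{multline*}
\end{lem}

We turn to the representation in space-time. Let $K\ge10$ be an integer,
$\beta$ a positive multiple of $K$, and $\ep=\pm$. We study
\[
Z_\ep=\langle\Omega_\ep,e^{-(\beta-2)H}\Omega_+\rangle .
\]
A {\it cell} is a set $\cc=Q\times[j,j+1)$, $j\in\ZZ$, and
$\cc^*=Q^*\times[j-1,j+2)$. A {\it pattern} $s$ assigns a sign $s_\cc$ to each
cell, with the prescribed values $s_\cc=+$ for $j\le0$ and $s_\cc=\ep$ for
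$j\ge\beta-1$. For a path $(\sigma_t)_{0\le t\le\beta}$ of configurations and a
set $A\subset X\times\RR$ with time sections $A_t$, we write
\[
\int_Ag=\int_0^\beta\sum_{x\in A_t}g_x(\sigma_t)\,dt,\qquad
V^s_A=\int_{A\cap\{1\le t\le\beta-1\}}v^s,\qquad V^s=V^s_{X\times\RR}.
\]

On $[0,\beta]$ take independent Poisson processes of {\it exchange marks}, with
rate $\la/(2S)$ on each bond, and of {\it renewal marks}, with rate $2$ on each
spin. Their expectation is denoted by $\PE$. A {\it line} moves forward in time
and crosses a bond whenever it meets an exchange mark. The renewal marks cut
the lines into {\it strands}.

Let $D$ be a union of cells. A {\it piece} in $D$ is a maximal portion of a
strand inside $D$. Give each piece a value $\sigma=\pm1$ with the weight
$\omega_{s'}(\sigma)\omega_{s''}(\sigma)$, where $s'$ and $s''$ are the signs
of the cells in which it begins and ends. This defines $\sigma_t$ on $D_t$. Let
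$\EE^D_s$ be the weighted sum over these values followed by $\PE$, and let
$\EE_s=\EE_s^{X\times\RR}$. We shall use the following facts:
\begin{equation}\label{weights}
\mbox{each weight lies in $[c_0,1]$; the two weights sum to $1$ if $s'=s''$,
and to $b$ if $s'\ne s''$.}
\end{equation}

The Poisson expansion of the exponential, in which an exchange mark stands for
$T_{xy}$ and a renewal mark for $P^s_x$, identifies $\EE_s^D$ with the
evolution on $\ell^2(\{\pm1\}^{D_t})$ whose Hamiltonian at time $t$ is
\begin{equation}\label{dirichlet}
\la H_0^{D_t}+\sum_{x\in D_t}(2+\la d_x)(1-P^s_x).
\end{equation}
Here $d_x$ is the number of neighboring sites outside $D_t$. A spin which
enters $D_t$ is put in the state $\omega_s$, and a spin which leaves is
contracted with $\omega_s$. The same is done at the times $0$ and $\beta$.
Since $\la H_0+2\sum_x(1-P^\pm_x)$ annihilates $\Omega_\pm$, (\ref{split}) and
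the Feynman--Kac formula give
\[
Z_\ep=\EE_s\bigl[e^{V^s}\bigr]\qquad\mbox{for every pattern }s.
\]

We need a more precise form of this identity. A renewal mark at which the value
flips has the factor $b/2$. A renewal mark without flip has the factor
$(1+sm_0\sigma)/2$. Summing over the latter marks gives
$\exp\int(1+sm_0\sigma)$, which cancels the dependence of $e^{V^s}$ on $s$.
Hence the measure $\EE_s[e^{V^s}\,\cdot\,]$ has this structure. Its marginal
$\nu$ on the exchange marks and the path $\sigma$ does not depend on $s$. Given
these data, the renewal marks without flip form a Poisson process of rate
$1+sm_0\sigma$.

\begin{defin}
$(1)$ For a path $\sigma$, let $s(\sigma)$ be the pattern which minimizes
$\int_{\cc^*}(m-s_\cc m_0)^2$ for every cell whose sign is not prescribed,
with $+$ chosen in case of a tie. For $\cc\subset X\times[0,\beta)$ put
\[
a(\cc)=\int_{\cc^*}(m-s_\cc(\sigma)m_0)^2
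+\Bigl|\int_\cc\rho^+\Bigr|+\Bigl|\int_\cc\rho^-\Bigr|,
\]
and put $a(\cc)=0$ for the other cells. Let $\hat\nu$ be the measure obtained
from $\nu$ by adding renewal marks without flip at rate
$1+s(\sigma)m_0\sigma$. Its total mass is $Z_\ep$.

\noindent
$(2)$ Group the intervals of $\ZZ/L\ZZ$ into arcs of between $K$ and $2K$
intervals, or into one arc if there are fewer than $2K$. A {\it block} $B$ is
the union of the cells over a product of arcs and a time interval
$[jK,(j+1)K)$. Blocks which touch, possibly at a corner, have distance $1$. Let
$B^*$ be the union of the blocks within distance $1$ of $B$. For a union $I$ of
blocks, $|I|$ is their number.

\noindent
$(3)$ A {\it passage} of $B$ is a portion of a strand in $B^*\setminus B$ such
that the strand is in $B$ just before it and outside $B^*$ just after it, or
conversely. Let $y(B)$ be the number of passages, and
\[
a(B)=y(B)+\sum_{\cc\subset B}a(\cc).
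\]
\end{defin}

We identify a site with a unit cube, so that cells and blocks are also subsets
of $(\RR/L\ZZ)^d\times\RR$. Passages are rare because strands are short. The
following lemma is proved in Section~7.

\begin{lem}\label{passage}
For large $\la$, any $A>0$ and any finite union $I$ of blocks,
\[
\PE\exp\Bigl(A\sum_{B\subset I}y(B)\Bigr)\le\exp\bigl(CK^de^{CA-K}n|I|\bigr).
\]
\end{lem}

For a function $\chi_x(t)$ of bounded variation in $t$ which vanishes outside
$(0,\beta)$, put
\[
\F(\chi)=\sum_x\int f(m_x(\sigma_t))\,d_t\chi_x(t).
\]
The next lemma will be applied near a contour.

\begin{lem}\label{inside}
For every $\eta\in(0,\frac14)$ there is $\theta\in(0,\eta)$, independent of
$K$, with the following property. Let $I$ be a finite union of blocks and $D$
the union of the blocks within distance $2$ of $I$. Let $\chi$ be smooth and
supported in $I\cap\{0\le t\le\beta\}$, with $|\chi|\le1-2\eta$ and
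$\sqrt\la\,|\nabla\chi|\le\theta$. Then for every pattern $s$,
\[
\EE_s^D\exp\Bigl(V_I^s+\F(\chi)+\theta\sum_{\cc\subset I}a(\cc)\Bigr)
\le e^{o(n)|I|}.
\]
\end{lem}

\begin{proof}
Let $\cc=Q\times[j,j+1)$ with $0\le j<\beta$. Put
$\phi_\cc(x)=\max\{1-2\,{\rm dist}(x,Q)/r,0\}$ and
$G_\cc(t)=\sum_x\phi_\cc(x)f(m_x(\sigma_t))$. Let $\varsigma(t)$ be a
minimizing sign in (\ref{poincare}) at time $t$. Since
\begin{equation}\label{flat}
|f(m)\mp f(m_0)|\le C(m\mp m_0)^2,
\end{equation}
we have
$n|\varsigma(t)-\varsigma(t')|\le C\bigl(|G_\cc(t)-G_\cc(t')|+e_Q(t)+e_Q(t')\bigr)$.
We use the constant sign $\varsigma(t')$ as a competitor and average over
$t'$. With (\ref{poincare}) this gives
\[
\min_{s=\pm}\int_{\cc^*}(m-sm_0)^2\le C\int_{\cc^*}U
+C\operatorname{Av}|G_\cc(t)-G_\cc(t')| ,
\]
where the average is over $t,t'\in(j-1,j+2)\cap(0,\beta)$. This bounds the
first term of $a(\cc)$ if the sign of $\cc$ is not prescribed. If it is
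prescribed, the same bound holds after adding $C\int_\cc(m-s_\cc m_0)^2$.
Indeed, if the minimum is attained at $-s_\cc$, then the minimum and this
integral add up to at least $2m_0^2n$, while the term is at most $Cn$.

We take the averages out of the exponential by Jensen's inequality. We remove
the absolute values by $e^{|u|}\le e^u+e^{-u}$, at the cost of a factor $8$ per
cell. It then suffices to bound
\begin{equation}\label{FK}
\EE_s^D\exp\Bigl(\F(\chi')+\int_0^\beta W_t(\sigma_t)\,dt\Bigr),\qquad
\chi'=\chi+C\theta\sum_{\cc\subset I}\pm\phi_\cc1_{[t_\cc,t'_\cc)},
\end{equation}
for fixed times and signs. Here, with $I^*=\bigcup_{\cc\subset I}\cc^*$,
\[
W_t\le\sum_{x\in I^*_t}\Bigl(\frac12(m_x-s_xm_0)^2+C\theta U_x
+\alpha^+_x\rho^+_x+\alpha^-_x\rho^-_x\Bigr),\qquad|\alpha_x^\pm|\le2,
\]
provided $C\theta\le\frac12$. We have used that $V_I^s$ is absent from the
cells with prescribed sign. The sets $\cc^*$ have bounded overlap. So for small
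$\theta$ we have $|\chi'|\le1-\eta$, $\sqrt\la\,|\nabla\chi'|\le\kappa$ and
$C\theta\le\kappa$, with $\kappa$ from Lemma~\ref{agmon}.

Let $F_t=\sum_x\chi'_x(t)f(m_x)$. The quantity (\ref{FK}) is the final value of
a vector $u_t$ which evolves with the Hamiltonian (\ref{dirichlet}) minus
$W_t+\partial_tF_t$, and which is multiplied by $e^{F_t-F_{t-}}$ at the jumps
of $\chi'$. The vector $e^{-F_t}u_t$ is continuous at these jumps. The function
$F_t$ does not depend on the spins which enter or leave $D_t$, so these
operations do not increase $\|e^{-F_t}u_t\|$. The boundary terms
$\la d_x(1-P^s_x)$ are non-negative and commute with $F_t$. Hence
Lemma~\ref{agmon} gives $\frac d{dt}\log\|e^{-F_t}u_t\|\le o(1)|I^*_t|$. We
integrate over $t$ and use $F_0=F_\beta=0$.
\end{proof}

The next lemma will be applied away from a contour. Its error does not depend
on the volume of that region.

\begin{lem}\label{outside}
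Let $O$ be a union of blocks whose complement $O^c$ consists of finitely many
blocks. Let $D'$ be a union of blocks which contains all blocks within distance
$1$ of $O$. Then for both values of $\ep$ and every pattern $s$,
\[
\EE_s^{D'}\bigl[e^{V_O^s}\bigr]\le e^{o(n)|O^c|}\,Z_+ .
\]
\end{lem}

\begin{proof}
The left-hand side is given by the Hamiltonian (\ref{dirichlet}) for $D'$, from
which $\sum_{x\in O_t}v_x^s$ is subtracted when $1\le t\le\beta-1$. The pattern
enters this Hamiltonian only through terms $-g_xs_x\sigma_x$ with $g_x\ge0$.
Use the basis in which all $\sigma^1_x$ are diagonal. There $T_{xy}$,
$\sigma_x$ and $\omega_+$ have non-negative entries, and the entries of
$\omega_-$ have the same absolute values as those of $\omega_+$. By the Trotter
formula, the left-hand side does not decrease if all signs are replaced by $+$.

Put $\xi_x=m_0-\sigma_x$. Then
$v_x^+=\frac12\xi_x(J\xi)_x+\frac{m_0}2\bigl((J\sigma)_x-\sigma_x\bigr)$. In
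the sum of the last term over $O_t$, only bonds which leave $O_t$ contribute.
Since $r\to\infty$,
\[
V_O^+\le Y_O+o(n)|O^c|,\qquad
Y_O=\frac12\int_{O\cap\{1\le t\le\beta-1\}}\xi\,J\xi,
\]
and $Y_{X\times\RR}=V^+$. Given the marks, the pieces now carry independent
values with mean $m_0$. In a suitable orthonormal basis with first vector
$\omega_+$, the operator $\xi_x$ is
$\left(\begin{smallmatrix}0&b\\ b&2m_0\end{smallmatrix}\right)$. The entries
are non-negative. So the moments $\mu_j=\langle\omega_+,\xi^j\omega_+\rangle$
satisfy $\mu_j\ge0$ and $\mu_{i+j}\ge\mu_i\mu_j$. As in the proof of the
Griffiths inequalities, we expand $e^{Y_O}$ in a power series. Every term is an
integral of products of moments. It does not decrease when pieces are joined
into strands, or when $O$ is enlarged. Thus
$\EE_+^{D'}[e^{Y_O}]\le\EE_+[e^{V^+}]=Z_+$.
\end{proof}

\begin{defin}
Let $0<\zeta<m_0^2$ and let $M\ge10$ be an integer. A block is {\it bad} if
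$a(B)>\zeta n$, and {\it good} otherwise. Two bad blocks are linked if their
distance is at most $2M$. A {\it contour} is a connected component of the set
of bad blocks. For a finite set $\Gamma$ of blocks, $R_j=R_j(\Gamma)$ is the
union of the blocks within distance $j$ of $\Gamma$.
\end{defin}

Two touching cells in good blocks have the same sign in $s(\sigma)$. Otherwise
both would lie in $X\times[0,\beta)$, and we would have
$a(\cc)+a(\cc')\ge2m_0^2n$. For each $\Gamma$ fix a smooth function
$0\le\chi_\Gamma\le1$ which equals $1$ on $R_1$, is supported in the interior
of $R_2$, and satisfies
$|\partial_t\chi_\Gamma|+\sqrt\la\,|\nabla\chi_\Gamma|\le C/K$.

If $\Gamma$ is a contour, then $s=s(\sigma)$ is locally constant near the
support of $d\chi_\Gamma$. So $s\,d\chi_\Gamma$ is a smooth closed one-form,
and
\[
\Phi_\Gamma=\int_\RR s\,\partial_t\chi_\Gamma\,dt
\]
does not depend on the vertical line along which it is computed. Each
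transition of $\chi_\Gamma$ between $0$ and $1$ contributes $\pm1$, so
$\Phi_\Gamma$ is an even integer. The supports of the $\chi_\Gamma$ are
disjoint for different contours. The function
$u=s\,(1-\sum_\Gamma\chi_\Gamma)$ is smooth, and
\begin{equation}\label{du}
du=-\sum_\Gamma s\,d\chi_\Gamma .
\end{equation}
Theorem~\ref{order} and the upper bound in Theorem~\ref{tunneling} are
consequences of the following estimate.

\begin{thm}\label{peierls}
Let $\eta\in(0,\frac14)$ and $\zeta\in(0,m_0^2)$. There are $M$, $K$ and $c>0$
such that the following holds if $\min(\la,L)$ is large. For all $\beta$, $\ep$
and $\Gamma$,
\begin{equation}\label{P1}
\hat\nu(\Gamma\mbox{ is a contour})\le Z_+\,e^{-cn|\Gamma|}.
\end{equation}
If $R_2(\Gamma)\subset\{0\le t\le\beta\}$, then moreover
\begin{equation}\label{P2}
\hat\nu(\Gamma\mbox{ is a contour and }\Phi_\Gamma\ge2)
\le Z_+\,e^{-cn|\Gamma|-(1-3\eta)\gamma N}.
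\end{equation}
\end{thm}

When we sum these bounds, we use that a given block lies in at most $C_M^j$
connected sets of $j$ blocks, where $C_M$ depends only on $d$ and $M$.

\section{Proof of Theorem~\ref{peierls} and Theorem~\ref{order}}

\begin{proof}[Proof of Theorem~$\ref{peierls}$]
Take $\theta$ from Lemma~\ref{inside}. Put $c_1=\log(1/c_0)$ and
$\delta=\theta/(8+2c_1)$. Let $M\ge10$ be a multiple of $5$ such that
$(1+\delta)^{M/5-1}>1+(2M+1)^{d+1}$. These numbers do not depend on $K$, which
will be taken large.

\smallskip\noindent
(1) Choice of a layer: Let $A_j=\sum_{B\subset R_j}a(B)$. If $\Gamma$ is a
contour, the blocks of $R_M\setminus\Gamma$ are good. Hence
$A_0>\zeta n|\Gamma|$ and $A_M\le(1+(2M+1)^{d+1})A_0$. By the choice of $M$
there is $j\in\{5,10,\dots,M-5\}$ with
\[
A_{j+5}\le(1+\delta)A_j .
\]
We fix $j$ and the restriction of $s(\sigma)$ to $R_{M+1}$, and extend the
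latter to a pattern $s$. There are $e^{o(n)|\Gamma|}$ choices, and we only need
those for which $s$ is locally constant on $R_M\setminus\Gamma$. Put
\[
I=R_j,\quad D=R_{j+2},\quad D'=R_{j+3}^c,\quad O=R_{j+5}^c,\quad
\mathcal N=\sum_{B\subset R_{j+3}\setminus R_{j+2}}y(B).
\]
For (\ref{P1}) let $\chi=0$ and $g=0$. For (\ref{P2}) let
$\chi=(1-2\eta)\chi_\Gamma$ and $g=(1-2\eta)\gamma N$. On the event in
question,
\begin{equation}\label{event}
\begin{gathered}
V^s-V^s_O-V^s_I\le\delta A_j,\qquad V^s_I\le A_j,\qquad
\mathcal N\le\delta A_j,\\
A_j\ge\zeta n|\Gamma|,\qquad \F(\chi)\ge g-\delta A_j .
\end{gathered}
\end{equation}
The first two inequalities follow from $\int_\cc v^s\le a(\cc)$. The last one
follows from (\ref{flat}) and $f(m_0)\Phi_\Gamma\ge\gamma$, if $K\ge C/\delta$.

The event (\ref{event}) involves renewal marks without flip only in $R_{M+1}$.
On $\{s(\sigma)=s\mbox{ in }R_{M+1}\}$, these marks have the same conditional
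law under $\hat\nu$ and under $\EE_s[e^{V^s}\,\cdot\,]$. So it suffices to
bound the measure of (\ref{event}) under the latter.

The first two inequalities of (\ref{event}) give
$V^s\le V_O^s+(1-\delta)V_I^s+2\delta A_j$. We add the other three with the
factors $c_1$, $\delta$ and $1-\delta$. The coefficient of $A_j$ is then at
most $(4+c_1)\delta=\theta/2$. Therefore, on (\ref{event}),
\begin{equation}\label{tilt}
e^{V^s}\le e^{-\delta\zeta n|\Gamma|-(1-\delta)g}\;c_0^{\mathcal N}\,G\,e^{V^s_O},
\end{equation}
where
\[
G=\exp\Bigl\{(1-\delta)\Bigl(V_I^s+\F(\chi)+\theta\sum_{\cc\subset I}a(\cc)\Bigr)
+\theta\sum_{B\subset I}y(B)\Bigr\}.
\]

\smallskip\noindent
(2) Cutting the strands: We claim that
\begin{equation}\label{cut}
\EE_s\bigl[c_0^{\mathcal N}G\,e^{V_O^s}\bigr]
\le\EE_s^D[G]\;\EE_s^{D'}\bigl[e^{V_O^s}\bigr].
\end{equation}
Fix the marks. The function $G$ depends only on the values in $R_{j+1}$, and
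$V_O^s$ only on the values in $R_{j+4}^c$. Call a piece in $D$ or $D'$ relevant
if it meets one of these two sets. A strand which avoids the layer
$R_{j+3}\setminus R_{j+2}$ is itself a piece, with the same weights.

Consider the other strands and their pieces. An irrelevant piece lies in
$R_{j+4}\setminus R_{j+1}$, where $s$ is locally constant, so its weights sum
to $1$. A relevant piece starts or ends at a block $B$ of the layer, and it
leaves $B^*$. So it contains a passage of $B$, and there are at most
$\mathcal N$ such pieces. By (\ref{weights}), any assignment of values to them
has weight at least $c_0^{\mathcal N}$ when the pieces are weighted separately.
It has weight at most $1$ when whole strands are weighted.

This bounds the left-hand side of (\ref{cut}) by $\PE$ of the product of the
weighted sums for $D$ and $D'$. The first sum depends only on the marks which
involve a spin of $D$, and the second only on those which involve a spin of
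$D'$. These two sets of marks are disjoint, hence independent. This proves
(\ref{cut}).

\smallskip\noindent
(3) Conclusion: Lemma~\ref{outside} bounds the second factor in (\ref{cut}) by
$e^{o(n)|\Gamma|}Z_+$. For large $K$ we have
$\sqrt\la\,|\nabla\chi|\le\theta$. We apply H\"older's inequality with
exponents $1/(1-\delta)$ and $1/\delta$ to the first factor. Given the marks,
the total weight is at most $1$. So Lemma~\ref{inside} and Lemma~\ref{passage}
with $A=\theta/\delta=8+2c_1$ give
\[
\EE_s^D[G]\le
\exp\Bigl\{\bigl(o(1)+C\delta K^de^{-K}(2M+1)^{d+1}\bigr)n|\Gamma|\Bigr\}.
\]
Choose $K$ so large that $CK^de^{-K}(2M+1)^{d+1}\le\zeta/4$. Since
$(1-\delta)(1-2\eta)\ge1-3\eta$, (\ref{tilt}) proves both assertions with
$c=\delta\zeta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{order}$]
Take $\ep=+$, $\eta=1/8$ and a small $\zeta$. Then $\hat\nu/Z_+$ is a
probability measure. Let $\cc$ and $\cc'$ be cells over the time interval
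$[j,j+1)$, where $j=\lfloor\beta/2\rfloor$. For each $\Gamma$ choose a block of
$\Gamma$, and let $\mathcal B_\Gamma$ be the ball of blocks of radius
$2M|\Gamma|+2$ around it. It contains $R_2(\Gamma)$ if $\Gamma$ is connected.
By (\ref{P1}), the probability that $\mathcal B_\Gamma$ contains $\cc$ or
$\cc'$ for some contour $\Gamma$ is at most
\[
\sum_{i\ge1}(CMi)^{d+1}C_M^ie^{-cni}=o(1).
\]

Suppose that this does not happen. Then $\cc$ and $\cc'$ lie in good blocks,
and $u=s(\sigma)$ on them. Join them by a horizontal segment. If
$\mathcal B_\Gamma$ meets the segment, it does not wrap around the torus,
because it misses $\cc$. Then $s\,d\chi_\Gamma$ is a closed one-form with
compact support in an open rectangle of dimension $d+1\ge2$. It is therefore
the differential of a function with compact support in the rectangle, and its
integral over the segment vanishes. By (\ref{du}),
$s_\cc(\sigma)=s_{\cc'}(\sigma)$.

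Now fix $\cc'$ and sum over $\cc$. Since $\bar\sigma=N^{-1}\sum_xm_x$, the
expectation of
\[
\int_j^{j+1}(|\bar\sigma_t|-m_0)^2dt
\le\frac1N\sum_\cc\int_\cc(m-s_{\cc'}(\sigma)m_0)^2
\]
is at most $\zeta+o(1)$, uniformly in $\beta$. As $\beta\to\infty$, the law of
$\sigma_t$ for $t\in[j,j+1)$ converges to $\psi^2$. Since $\zeta$ is arbitrary,
the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{tunneling}}

\begin{proof}[Proof of the upper bound]
Take $\ep=-$, $\eta\in(0,\frac14)$ and $\zeta=m_0^2/2$. The function $u$ equals
$1$ for very negative times and $-1$ for very positive times. By (\ref{du}),
$\sum_\Gamma\Phi_\Gamma=2$. So there is always a contour with
$\Phi_\Gamma\ge2$. For this contour $R_2(\Gamma)$ meets every vertical line.
Hence a row of blocks has at most $5^d|\Gamma|$ elements.

If $R_2(\Gamma)\subset\{0\le t\le\beta\}$, we use (\ref{P2}). Otherwise
$\Gamma$ meets one of the first two or last two rows of blocks in $[0,\beta)$,
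and we use (\ref{P1}). Thus
\[
\frac{Z_-}{Z_+}\le\bigl(4+\beta e^{-(1-3\eta)\gamma N}\bigr)
\sum_{i\ge1}5^di\,C_M^ie^{-cni}.
\]
Let $\beta$ be the largest multiple of $K$ not exceeding
$e^{(1-3\eta)\gamma N}$. Then $Z_-\le Z_+/2$ if $\min(\la,L)$ is large.

The vector $w=\Omega_+-\Omega_-$ is symmetric within each site. It is odd under
the global flip, hence orthogonal to $\psi$, and $\|w\|^2\le2$. Also
$\langle\Omega_+,\psi\rangle^2\ge c_0^N$, because $\psi$ is a positive unit
vector. With $t=\beta-2$ we get
\[
\tfrac12c_0^Ne^{-tE_H}\le\tfrac12Z_+\le Z_+-Z_-
=\tfrac12\langle w,e^{-tH}w\rangle\le e^{-t(E_H+\Delta)} .
\]
Hence $\Delta\le CN/(\beta-2)$. Since $\eta$ is arbitrary, this is the upper
bound.
\end{proof}

For the lower bound we study non-negative vectors of low energy. Let $s$ assign
a sign to each box, and put $\Omega_s=\bigotimes_x\omega_{s_x}$. Let $W(s)$ be
the number of spins in those boxes $Q$ for which $s$ is not constant on $Q^*$.

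\begin{lem}\label{overlap}
We have $E_H\ge-o(N)$. If $\varphi\ge0$ is a unit vector with
$\langle\varphi,H\varphi\rangle\le1$, then there is $s$ such that $W(s)=o(N)$
and $\langle\Omega_s,\varphi\rangle\ge e^{-o(N)}$.
\end{lem}

\begin{proof}
By (\ref{split}) and Lemma~\ref{agmon} with $I=D=X$, $\chi=0$ and $s\equiv+$,
\[
H\ge\kappa\sum_xU_x+\alpha\sum_x\rho_x^+-o(N)\qquad(\alpha=-1,0,1).
\]
This gives the first assertion. Write $\langle\cdot\rangle$ for the expectation
in $\varphi$. We get $\langle\sum U_x\rangle=o(N)$ and
$\langle\sum\rho^+_x\rangle=o(N)$. Since
$2\sum\rho_x^+=\sum\sigma_x(J\sigma)_x-\sum m_x^2$, it follows that
$\langle\sum\sigma_x(J\sigma)_x\rangle=m_0^2N+o(N)$. Then (\ref{H}) gives
\begin{equation}\label{transverse}
\sum_x\langle\sigma_x^1\rangle\ge bN-o(N).
\end{equation}

We now use the sharp logarithmic Sobolev inequality on the discrete cube
\cite{Sa}, and include its short proof. Let $\mathsf h(q)$ be the entropy of a
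$\pm1$ valued variable with mean $\sqrt{1-q^2}$. If $q=1/\cosh a$, then
$\mathsf h'(q)=a/\sinh a$. So $\mathsf h$ is increasing and convex. Let $\mu_x$
be the conditional mean of $\sigma_x$ under $\varphi^2$, given the other
values. Then $\langle\sigma_x^1\rangle=\langle\sqrt{1-\mu_x^2}\rangle$. The
entropy of $\varphi^2$ is at least the sum of the conditional entropies of the
single values. By Jensen's inequality and (\ref{transverse}),
\begin{equation}\label{entropy}
-\langle\log\varphi^2\rangle\ge N\mathsf h(b)-o(N).
\end{equation}

For a configuration $\sigma$, let $\varsigma=\varsigma(\sigma)$ consist of the
minimizing signs in (\ref{poincare}). If touching boxes $Q,Q'$ have different
signs, then $e_Q+e_{Q'}\ge2m_0^2|Q|$. So (\ref{poincare}) gives
$\langle W(\varsigma)\rangle=o(N)$. It also gives
$\langle\sum\varsigma_x\sigma_x\rangle=m_0N+o(N)$, because
$k\varsigma=\varsigma$ outside a set of $o(N)$ spins. Hence
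\[
\langle\log\Omega_\varsigma(\sigma)^2\rangle
=N\log\frac b2+\artanh(m_0)\Bigl\langle\sum_x\varsigma_x\sigma_x\Bigr\rangle
=-N\mathsf h(b)+o(N).
\]
By Jensen's inequality and (\ref{entropy}),
\[
\sum_se^{-W(s)}\langle\Omega_s,\varphi\rangle\ge
\Bigl\langle e^{-W(\varsigma)}\frac{\Omega_\varsigma(\sigma)}{\varphi(\sigma)}
\Bigr\rangle\ge e^{-o(N)}.
\]
The sum has at most $2^{N/n}$ terms, so one term is at least $e^{-o(N)}$. Both
of its factors are at most $1$, and the lemma follows.
\end{proof}

The logarithmic mean in the next lemma is of the kind used by Nash \cite{Na}
for lower bounds on heat kernels.

\begin{lem}\label{logmean}
For every small $\delta>0$ there is $T$ such that, if $\min(\la,L)$ is large,
every $\varphi$ as in Lemma~$\ref{overlap}$ satisfies
\[
2^{-N}\sum_\sigma\log\bigl(2^{N/2}(e^{-TH}\varphi)(\sigma)\bigr)
\ge-\Bigl(\frac\gamma2+C\delta^{1/3}\Bigr)N .
\]
\end{lem}

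\begin{proof}
Take $s$ from Lemma~\ref{overlap}. Let $\tilde s_x$ be the average of $s$ over
the cube of radius $\lfloor r/2\rfloor$ around $x$. Then $\tilde s=s$ outside a
set of $W(s)$ spins, and $\la\sum|\nabla\tilde s|^2\le CW(s)$. For
$\delta\le t\le T$ define
\[
\mu(t)=m_0\tanh(m_0(T-t)),\qquad \mu_x(t)=\tilde s_x\mu(t),\qquad
\Psi_t=\bigotimes_x\omega_{\mu_x(t)},
\]
and for positive vectors $u$ put
$\mathcal L_t(u)=\sum_\sigma\Psi_t^2\log(u/\Psi_t)$. We have to bound
$\mathcal L_T(e^{-TH}\varphi)$ from below. By pairing $\sigma$ with the
exchanged configuration and using $e^a+e^{-a}\ge2$, we get
\begin{equation}\label{DV}
\sum_\sigma\Psi_t^2\,\frac{\la H_0u}{u}\le\langle\Psi_t,\la H_0\Psi_t\rangle
\le C\la\sum_x|\nabla\mu_x|^2=o(N).
\end{equation}

\smallskip\noindent
(1) The time interval $[0,\delta]$: If $T$ is large, then
$\Psi_\delta\ge e^{-\delta N/2}\Omega_s$ pointwise, and so
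$\langle\Psi_\delta,\varphi\rangle\ge e^{-\delta N}$. Under the product measure
$\Psi_\delta^2$, the function $\varphi/\Psi_\delta$ has second moment $1$. By
the Schwarz inequality, the set
$A=\{\varphi/\Psi_\delta\ge e^{-\delta N}/2\}$ has measure at least
$e^{-2\delta N}/4$. Let $\varrho$ be the Hamming distance to $A$ and
$\bar\varrho$ its mean. The bounded differences inequality \cite{Mc} says that
$\{\varrho\le\bar\varrho-a\}$ has measure at most $e^{-2a^2/N}$. Taking
$a=\bar\varrho$ gives $\bar\varrho\le2\sqrt\delta N$.

Put $w=\exp(\delta b\sum\sigma_x^1)\varphi$. Keeping only a nearest point of
$A$, we get $w/\Psi_\delta\ge(\delta bc_0)^\varrho e^{-\delta N}/2$. Since
$H_0$ commutes with $\sum\sigma_x^1$, the Trotter formula gives
$e^{-\delta H}\varphi\ge e^{-2\delta N}e^{-\delta\la H_0}w$. By (\ref{DV}),
$\mathcal L_\delta(e^{-\delta\la H_0}w)\ge\mathcal L_\delta(w)-o(N)$.
Altogether,
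\[
\mathcal L_\delta(e^{-\delta H}\varphi)\ge-C\delta^{1/3}N .
\]

\smallskip\noindent
(2) The time interval $[\delta,T]$: Let $u_t=e^{-tH}\varphi$ and
$q_x=\sqrt{1-\mu_x^2}$. Let $p_x$ be the value of $\log(u_t/\Psi_t)$ at
$\sigma_x=1$ minus its value at $\sigma_x=-1$. The term $-b\sigma_x^1$ of $H$
contributes the $\Psi_t^2$-mean of $bq_x\cosh p_x$ to
$\frac d{dt}\mathcal L_t(u_t)$. The variation of $\mu_x$ contributes the mean
of $\dot\mu_xp_x/2$. By (\ref{H}) and (\ref{DV}),
\[
\frac d{dt}\mathcal L_t(u_t)\ge\sum_x\Bigl\{-\frac{1+b^2}2+\frac12\mu_x(J\mu)_x
+\min_{p\in\RR}\Bigl(bq_x\cosh p+\frac{\dot\mu_xp}2\Bigr)\Bigr\}-o(N).
\]
Each summand is at least $-C$, because $q_x\ge b$. For all but $o(N)$ spins we
have $\mu_x=(J\mu)_x=\pm\mu$ and $|\dot\mu_x|=q_x^2-b^2$. For these the minimum
is attained at $e^{|p|}=q_x/b$, and the summand equals $-|\dot\mu|f'(\mu)$.
Since $\int_\delta^T|\dot\mu|f'(\mu)\,dt\le f(m_0)=\gamma/2$, the lemma
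follows.
\end{proof}

\begin{proof}[Proof of the lower bound]
We may assume $\Delta\le1$. Let $\varphi=\varphi_+-\varphi_-$ be a real
eigenvector of $H$ with eigenvalue $E_H+\Delta$, split into its positive and
negative parts. Both are non-zero, since $\varphi\perp\psi$. Because
$\langle\varphi_+,H\varphi_-\rangle\le0$,
\[
\langle\varphi_\pm,H\varphi_\pm\rangle\le(E_H+\Delta)\|\varphi_\pm\|^2
\le\|\varphi_\pm\|^2 .
\]
So Lemma~\ref{logmean} applies to $\varphi_\pm/\|\varphi_\pm\|$. Put
$\mathcal K=e^{-2T(H-E_H)}$. Jensen's inequality for the uniform measure and
$E_H\ge-o(N)$ give
\[
\langle\varphi_+,\mathcal K\varphi_-\rangle
=e^{2TE_H}\langle e^{-TH}\varphi_+,e^{-TH}\varphi_-\rangle
\ge e^{-(\gamma+C\delta^{1/3})N}\|\varphi_+\|\,\|\varphi_-\| .
\]
On the other hand $\mathcal K\le1$, and therefore
\[
\langle\varphi_+,\mathcal K\varphi_-\rangle
=\langle\varphi_-,\mathcal K\varphi_-\rangle-e^{-2T\Delta}\|\varphi_-\|^2
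\le2T\Delta\|\varphi_-\|^2 .
\]
The same bound holds with $\|\varphi_+\|^2$. Hence
$2T\Delta\ge e^{-(\gamma+C\delta^{1/3})N}$. Since $\delta$ is arbitrary, this
completes the proof of Theorem~\ref{tunneling}.
\end{proof}

\section{Example}

Let $S=1/2$. Then (\ref{model}) is the ferromagnetic XXZ model in a transverse
field, with $h_c=dJ_1$ and $\la=J_0/(dJ_1)$. For $0<h<dJ_1$,
Theorem~\ref{tunneling} gives
\[
\lim_{J_0\to\infty}\limsup_{L\to\infty}
\Bigl|\frac{\log(E_2-E_1)}{L^d}+\gamma\Bigl(\frac h{dJ_1}\Bigr)\Bigr|=0 .
\]
This includes the chain, where the cost of a domain wall does not grow with
$L$. For single-ion anisotropy, that is, $S\ge1$ and $J_1=0$, the rate per site
is $2S\gamma(b)$ with $b=h/((2S-1)J_2)$. At the two ends of the range of
fields,
\[
\gamma(b)=\log\frac2{eb}+O(b^2)\quad(b\to0),\qquad
\gamma(b)\sim\frac13(1-b^2)^{3/2}\quad(b\to1).
\]

\begin{rem}
The assumption that $\la$ is large cannot be dropped. For $d=1$, $S=1/2$ and
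$J_0=0$ the model is the Ising chain in a transverse field. Its gap has the
rate $\log(1/(2b))$ for $b<1/2$, and it does not close for $b>1/2$
{\rm\cite{Pf,CJ}}.
\end{rem}

\section{Appendix}

\subsection{Proof of Lemma~\ref{agmon}}

Let $T$ be a self-adjoint involution and $Y$ a self-adjoint operator which
anticommutes with $T$. Then $2(Y+T)\le1+(Y+T)^2=2+Y^2$, that is,
\begin{equation}\label{anti}
Y-\tfrac12Y^2\le1-T .
\end{equation}
All error terms below come from spins within distance $10\ell$ of $I$. There
are at most $C|I|$ such spins. We put $p_z=\chi_zf'(m_z)$, and treat three
parts separately.

\smallskip\noindent
(I) The remainders $\rho^\pm$: This is a quantitative form of the one-block
estimate of \cite{GPV}. We have
$\rho_x^\pm=\frac12\bigl(\sigma_x(J\sigma)_x-m_x^2\bigr)\mp m_0(\sigma_x-m_x)$.
If $J_{xy}>0$, then
\[
\sigma_x\sigma_y-m_x^2=(\sigma_x-m_x)\sigma_y+m_x(\sigma_y-m_y)+O(1/\ell).
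\]
Expand the averages. Terms with coinciding indices have total weight
$O(\ell^{-d})$. So up to $O(1/\ell)$, $\rho^\pm_x$ is a linear combination of
terms $(\sigma_z-\sigma_{z'})w$. Here $z$ is within distance $1$ of $x$, and
$w=1$ or $w=\sigma_u$ with $u\ne z,z'$. The absolute values of the coefficients
belonging to a pair $(z,z')$ sum to at most $Ck(z,z')$. By (\ref{anti}), for
every $a>0$,
\[
\pm(\sigma_z-\sigma_{z'})w\le2a+a^{-1}(1-T_{zz'}).
\]

Join $z$ to $z'$ by a path of at most $C\ell$ bonds which stays within distance
$2\ell$ of $z$, chosen in a translation invariant way. The transposition
$T_{zz'}$ is a product of those along the path, each used at most twice. Since
$\langle\varphi,(1-T)\varphi\rangle=\frac12\|\varphi-T\varphi\|^2$, the
operator $1-T_{zz'}$ is at most $C\ell$ times the sum of $1-T$ over the path.
Hence $\sum k(z,z')(1-T_{zz'})\le C\ell^2H_0^D$, where $z$ runs over the spins
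within distance $1$ of $I$. We take $a=\ell/\sqrt\la=o(1)$ and obtain
\begin{equation}\label{part1}
\sum_{x\in I}(\alpha^+_x\rho^+_x+\alpha^-_x\rho^-_x)
\le o(1)\bigl(|I|+\la H_0^D\bigr).
\end{equation}

\smallskip\noindent
(II) The exchange term: We prove
\begin{equation}\label{part2}
\Re\,e^{-F}\la H_0^De^F\ge\frac\eta2\la H_0^D
+\sum_{z\in I}\Bigl(\frac\eta{20}\la|\nabla m_z|^2
-\frac{C\kappa^2}\eta(|m_z|-m_0)^2\Bigr)-o(1)|I| .
\end{equation}
If $\ell=L$, then $m$ is constant in space and $F$ commutes with $H_0^D$, so
there is nothing to prove. Otherwise $\la\ell^{-d-2}\le C\la^{-1/5}$.

Fix a direction $i$. Let $[\,\cdot\,]_z$ be the average, with weights
$k(z,x)/(2S)$, over the bonds $(x,y)$ in which $y$ lies one step from $x$ in
direction $i$. Put
\[
\tau_z=\frac1{4(1-\min(|m_z|,m_0))}\ge\frac14 .
\]
Since $(\sigma_y-\sigma_x)^2\le4\mp2(\sigma_x+\sigma_y)$ for both signs,
\begin{equation}\label{mobility}
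[\sigma_y-\sigma_x]_z=\nabla_im_z,\qquad
[(\sigma_y-\sigma_x)^2]_z\le\tau_z^{-1}+C/\ell .
\end{equation}
The function $\tau_z\nabla_im_z$ changes by at most $C\ell^{-d-2}$ under the
exchange of $x$ and $y$. Let $w$ be its symmetrization under this exchange. We
apply (\ref{anti}) to $Y=w(\sigma_y-\sigma_x)$ and use (\ref{mobility}). This
gives
\begin{equation}\label{fisher}
[1-T_{xy}]_z\ge\Bigl(\frac{\tau_z}2-\frac C\ell\Bigr)(\nabla_im_z)^2
-C\ell^{-d-2}.
\end{equation}
The sum of the left-hand side over $i$ and $z\in I$ is at most $H_0^D$.

Let $\delta F$ be the change of $F$ under the exchange. Then $\cosh\delta F$
commutes with $T_{xy}$, and
\[
\Re\,e^{-F}(1-T_{xy})e^F=1-\cosh(\delta F)\,T_{xy}
\ge(1-T_{xy})-(\cosh\delta F-1).
\]
By Taylor's formula,
$\delta F=(\sigma_x-\sigma_y)(k\nabla_ip)_x+O(\ell^{-d-2})$, and this is
$O(1/\ell)$. Note that $\nabla_ip_z=0$ for $z\notin I$. Jensen's inequality and
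(\ref{mobility}) give
\begin{equation}\label{cost}
\frac1{2S}\sum_{(x,y)}(\cosh\delta F-1)\le
\frac12\sum_{z\in I}\Bigl(\frac1{\tau_z}+\frac C\ell\Bigr)(\nabla_ip_z)^2
+C\ell^{-d-2}|I| ,
\end{equation}
where the sum is over the bonds in direction $i$. For $|m|<m_0$ we have
\begin{equation}\label{key}
|f''(m)|=\frac{|m|}{2(1-m^2)}\le\frac1{4(1-|m|)},
\end{equation}
and $f''=0$ for $|m|>m_0$. This inequality is the reason why a non-uniform
reversal cannot lower the rate. It shows
$|\nabla_if'(m_z)|\le(\tau_z+C/\ell)|\nabla_im_z|$. Also
$|f'(m)|\le C\bigl||m|-m_0\bigr|$ and $(1+\eta)(1-\eta)^2\le1-\eta$. So the
assumptions on $\chi$ give
\[
(\nabla_ip_z)^2\le(1-\eta)\Bigl(\tau_z+\frac C\ell\Bigr)^2(\nabla_im_z)^2
+\frac{C\kappa^2}{\eta\la}(|m_z|-m_0)^2 .
\]
We insert this in (\ref{cost}), and use (\ref{fisher}) for the part
$(1-\eta/2)H_0^D$. The remaining coefficient of $(\nabla_im_z)^2$ is at least
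$\eta\tau_z/4-C/\ell\ge\eta/20$. This proves (\ref{part2}).

\smallskip\noindent
(III) The one-spin terms: Let $\mathsf c_x$ be the hyperbolic cosine of the
change of $F$ under the flip of $x$. It is invariant under this flip, and
\[
\Re\,e^{-F}\,2(1-P_x^{s_x})\,e^F=1-b\,\mathsf c_x\sigma_x^1-s_xm_0\sigma_x .
\]
The change of $F$ is $-2\sigma_x(kp)_x+O(\ell^{-d})$. So
$\mathsf c_x\le(kw)_x+C\ell^{-d}$, where now $w_z=\cosh2p_z$. Put
$q_z=\sqrt{1-m_z^2}$ and
\[
g_z=\frac{bw_zm_z}{\max(q_z,b)}\quad(z\in I),\qquad
\tilde g_x=\sum_{z\in I}k(x,z)g_z+s_xm_0\sum_{z\notin I}k(x,z).
\]
Since $g_z$ is a Lipschitz function of $m_z$, $\tilde g_x$ is invariant under
the flip of $x$ up to $O(\ell^{-d})$. The operators $\sigma^1_x$ and $\sigma_x$
anticommute. By this and the triangle inequality,
\begin{align*}
b\,\mathsf c_x\sigma_x^1+\tilde g_x\sigma_x
&\le\sqrt{b^2\mathsf c_x^2+\tilde g_x^2}+C\ell^{-d}\\
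&\le\sum_{z\in I}k(x,z)\sqrt{b^2w_z^2+g_z^2}+\sum_{z\notin I}k(x,z)+C\ell^{-d}.
\end{align*}
Here we used $w_z=1$ for $z\notin I$ and $b^2+m_0^2=1$.

We sum over $x\in D$. We have $\sum_xk(z,x)s_x\sigma_x=s_zm_z$ unless $z$ is
within distance $2\ell$ of another box, and this happens for $o(1)|I|$ spins of
$I$. Therefore
\[
\Re\,e^{-F}\,2\sum_{x\in D}(1-P^{s_x}_x)\,e^F\ge
\sum_{z\in I}\Bigl(\frac12(m_z-s_zm_0)^2+\Theta_z\Bigr)-o(1)|I|,
\]
where
\[
\Theta_z=\frac{b^2+q_z^2}2+g_zm_z-\sqrt{b^2w_z^2+g_z^2}.
\]
If $|m_z|\ge m_0$, then $w_z=1$, $g_z=m_z$ and
$\Theta_z=\frac12\bigl(\sqrt{b^2+m_z^2}-1\bigr)^2$. If $|m_z|\le m_0$, then
$\Theta_z=\frac12(b^2+q_z^2)-bq_zw_z$. In this case convexity gives
$w_z\le\eta+(1-\eta)\cosh2f'(m_z)$, and (\ref{HJ}) gives
$\Theta_z\ge\frac\eta2(q_z-b)^2$. In both cases
$\Theta_z\ge C^{-1}\eta(|m_z|-m_0)^2$.

We add (\ref{part2}), use (\ref{part1}), and take $\kappa$ small. This proves
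the lemma. \qed

\subsection{Proof of Lemma~\ref{passage}}

The number $y(B)$ depends only on the marks which involve a spin of $B^*$. So
the blocks can be divided into $C$ classes within which these numbers are
independent. By H\"older's inequality it suffices to treat one block. The law
of the marks is invariant under time reversal. By H\"older's inequality again,
it suffices to prove
\begin{equation}\label{oneface}
\PE\,e^{AY}\le\exp\bigl(CK^de^{A-K}n\bigr),
\end{equation}
where $Y$ is the number of passages which start from $B$ and leave $B^*$
through one given face.

Consider the top face. Such a passage contains a portion of a line which starts
in $B^*$ at the final time of $B$ and has no renewal mark for a time $K$. There
are at most $CK^dn$ lines in $B^*$ at that time. Given the exchange marks, they
avoid renewal independently, each with probability $e^{-2K}$. This gives
(\ref{oneface}).

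Consider a lateral face. It exists only if $r=\lfloor\la^{1/2}\rfloor$. Number
the lattice hyperplanes parallel to it so that level $0$ is the last one
meeting $B$ and level $R\ge Kr$ is the first one outside $B^*$. Color a line
red when it jumps from level $0$ to level $1$ inside $B^*$. It loses the color
when it meets a renewal mark, returns to level $0$, or leaves $B^*$. Let $Y_t$
be the number of arrivals of red lines at level $R$ up to time $t$. The final
value of $Y_t$ is at least $Y$.

Define $\varkappa>0$ by $\cosh\varkappa=1+1/\la$, so that $\varkappa r\ge1$ for
large $\la$. Put
\[
w(j)=1+(e^A-1)\frac{\sinh\varkappa j}{\sinh\varkappa R},\qquad
\mathcal M_t=e^{AY_t}\prod_{\text{red lines}}w(\text{level}).
\]
Then $w\ge1$, $w(0)=1$, $w(R)=e^A$, and
\begin{equation}\label{harmonic}
\la\bigl(w(j+1)+w(j-1)-2w(j)\bigr)+2\bigl(1-w(j)\bigr)=0 .
\end{equation}
Each line jumps one level up, and one level down, at rate $\la$. Suppose two
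lines at levels $j$ and $j+1$ are exchanged, and either both are red, or $j=0$
and the upper one is red. Then $\mathcal M_t$ does not change. The relative
changes due to the two separate jumps add up to $a+a^{-1}-2\ge0$, where
$a=w(j+1)/w(j)$. So we get an upper bound on the drift of $\mathcal M_t$ by
treating all jumps separately. Jumps within a level do not increase
$\mathcal M_t$. By (\ref{harmonic}), only the creation of red lines remains.
There are at most $C(Kr)^{d-1}$ spins of $B^*$ at level $0$, so
\[
\frac d{dt}\PE\mathcal M_t\le C(Kr)^{d-1}\la\,(w(1)-1)\,\PE\mathcal M_t
\le CK^{d-1}e^{A-K}n\,\PE\mathcal M_t .
\]
We integrate over a time interval of length at most $3K$ and obtain
(\ref{oneface}). \qed

\end{document}
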